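\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\D}{{\cal D}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sing}{\mathop{\rm Sing}}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{\sc Birational removal of the singularities of algebraic
foliations in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\sc abstract} {\bf Every algebraic foliation of affine $n$-space, of any
codimension, is birationally equivalent to a nonsingular one. This answers a
question of Cerveau and D\'eserti. In projective space we confine the
singularities to a linear subspace of codimension two, and the real
singularities of a rank $k$ foliation to a linear subspace of dimension
$\min(k,n-k)-1$. Characteristic classes show that the first bound is optimal
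in codimension one, and that the second is optimal, for each value of
$\min(k,n-k)$, in infinitely many dimensions.}

\section{Results and Background}

\subsection{Definitions, Questions and Results.}

Fix $n\ge 2$ and a field $K$ of characteristic zero; the main cases are
$\R$ and $\C$. A {\sc distribution} $\D$ of rank $k$ on $\A^n$ or $\PP^n$ is
a rational section, defined over $K$, of the Grassmann bundle of tangent
$k$-planes. We assume $1\le k\le n-1$ and write
$$q=n-k$$
for the codimension. A distribution closed under Lie bracket is a
{\sc foliation}. The points where the section is defined are called
{\sc regular}. The others form the {\sc singular locus} $\Sing\D$. Points
have coordinates in the algebraic closure $\bar K$ unless we call them real.

On $\A^n$ a distribution is, at the general point, the kernel of a
decomposable $q$-form $\Omega$ with polynomial coefficients. We call any such
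$\Omega$ a {\sc defining form}. If the coefficients have no common factor,
then $\Sing\D$ is the zero set of $\Omega$. In particular $\Sing\D$ has
codimension at least two.

{\sc Definition.} If $\varphi$ is a birational self-map of $\PP^n$, then
$\varphi^*\D$ is the distribution whose plane at a general point $y$ is
$d\varphi_y^{-1}(\D_{\varphi(y)})$. We say that $\D$ and $\varphi^*\D$ are
{\sc birationally equivalent}.

{\sc Example.} For $\lambda\neq 0$ the form $x_2dx_1-\lambda x_1dx_2$ is
singular at the origin. The substitution $x_1=y_1$, $x_2=1+y_1y_2$ turns it
into
$$(1+(1-\lambda)y_1y_2)\,dy_1-\lambda y_1^2\,dy_2 ,$$
which has no zero in $\A^2$.

Cerveau and D\'eserti \cite{CD} proved that every foliation of the complex
projective plane is birationally equivalent to one with a single singular
point. They deduced that every algebraic foliation of $\C^2$ is equivalent to
one with no singular point in $\C^2$. They then asked two questions.
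{\bf Does the last statement hold for foliations of any codimension in
$\C^n$? What is the best result over the real numbers, for example in the real
projective plane?}

In the plane one can gather the singular points a few at a time. In higher
dimensions the singular locus may have positive dimension, and a
transformation which removes it will in general create a new one, coming from
tangencies between $\D$ and the center of the transformation. The answer to
the first question is nevertheless yes. Integrability plays no role, and
several distributions can be treated at once.

\begin{theorem}
Let $\D_1,\dots,\D_s$ be distributions of arbitrary ranks on $\A^n$. There is
a birational morphism $\psi:\A^n\to\A^n$, defined over $K$, such that each
$\psi^*\D_\nu$ is regular at every point of $\A^n$.
\end{theorem}

{\sc Remark.} The map $\psi$ is triangular in suitable linear coordinates and
is given by an explicit formula. By the Quillen--Suslin theorem
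\cite{Qu,Su}, each $\psi^*\D_\nu$ is spanned by everywhere independent
polynomial vector fields. For example, every nonzero rational vector field
becomes a polynomial vector field without zeros, after a birational change of
variables and multiplication by a rational function.

On $\PP^n$ a foliation always has singularities. The next theorem extends the
main result of \cite{CD} to all dimensions.

\begin{theorem}
Let $\D_1,\dots,\D_s$ be distributions on $\PP^n$. There are a birational
self-map $\varphi$ of $\PP^n$ and a linear subspace $\Lambda$ of codimension
two, both defined over $K$, such that $\Sing\varphi^*\D_\nu\subset\Lambda$ for
all $\nu$.

If $K=\C$ and $\D_\nu$ is a foliation of codimension one, then
$\Sing\varphi^*\D_\nu=\Lambda$, and no foliation equivalent to $\D_\nu$ has a
singular locus of smaller dimension.
\end{theorem}

If only real points are counted, the singular locus can be made much smaller.
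Dimensions of real loci are dimensions of semialgebraic sets.

\begin{theorem}
Let $\D$ be a real distribution of rank $k$ on $\PP^n$ and put
$m=\min(k,n-k)$. There is a real birational self-map $\varphi$ of $\PP^n$ such
that all real singular points of $\varphi^*\D$ lie in a linear subspace
$\R\PP^{m-1}$.

In each of the following cases the real singular locus of $\varphi^*\D$ is all
of $\R\PP^{m-1}$, and no real distribution equivalent to $\D$ has a real
singular locus of smaller dimension:

(a) $\D$ is a foliation of codimension one;

(b) $n-m+1$ is divisible by a power of $2$ which is greater than $m$.
\end{theorem}

{\sc Remark.} Thus every real foliation of codimension one, in any dimension,
is equivalent to one with exactly one real singular point, and this is best
possible. Every real foliation by curves is equivalent to one with at most one
real singular point. For each $m$, condition (b) holds for infinitely
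many $n$.

For complex foliations of codimension at least two we do not determine the
least possible dimension of the singular locus in $\PP^n$. See Problem 1.

\subsection{Earlier work and known facts}

The closest earlier work is \cite{CD}. The quadratic shear in Lemma 4 below
reduces for $n=2$, up to a linear map, to the quadratic involution used there.
The map in Theorem 1 is a composition of affine modifications, in the sense of
\cite{KZ}. The use of a polynomial which vanishes on the projection of a set
of codimension two is a familiar device for avoiding that set; see for example
\cite{Wi}. What we add is a nested system of modifications, with exponents
chosen so that no new singularities appear.

The optimality statements rest on three classical results.

{\bf Bott's Theorem.} (See \cite{Bo}, \cite{BB}.) {\it Let $N$ be the normal
bundle of a regular holomorphic foliation of codimension $q$ on a complex
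manifold. Then $c_1(N)^{q+1}=0$ in cohomology with complex coefficients.}

{\bf Haefliger's Theorem.} (See \cite{Ha}.) {\it A closed manifold with finite
fundamental group has no regular real analytic foliation of codimension one.}

{\bf Adams' Theorem.} (See \cite{Ad}, Theorem 7.4.) {\it The reduced real
$K$-theory of $\R\PP^r$ is a cyclic group, generated by the class of the
tautological line bundle minus the trivial line bundle.}

\subsection{The singular locus and characteristic classes}

A small singular locus misses a large linear subspace. Over that subspace $\D$
is a vector bundle, and its characteristic classes can be computed. This gives
two lower bounds. The first is well known (see \cite{BB}, and \cite{Jo} for
codimension one).

\begin{proposition}
The singular locus of a foliation of rank $k$ on $\PP^n_{\C}$ has dimension at
least $k-1$.
\end{proposition}

{\sc Proof.} Otherwise a general linear subspace $P$ of dimension $q+1$ misses
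it. The normal bundle $N$, restricted to $P$, is a quotient of the ample
bundle $T\PP^n|_P$. So $c_1(N)|_P$ is a positive multiple of the hyperplane
class and $c_1(N)^{q+1}|_P\ne0$. This contradicts Bott's theorem on the
regular locus. $\Box$

The second bound does not need integrability. The computation is of the kind
used to study splittings of the tangent bundle of projective space
\cite{GHS}.

\begin{proposition}
Let $\D$ be a real distribution of rank $m$ or $n-m$ on $\PP^n$. Suppose that
$r=n-m+1$ is divisible by $2^a$, where $2^a>m$. Then the real singular locus
of $\D$ has dimension at least $m-1$.
\end{proposition}

{\sc Proof.} Otherwise a general linear subspace $\R\PP^r$ misses it. Over
this subspace $T\R\PP^n=\xi\oplus\xi'$, where $\xi$ has rank $m$ and $\xi'$
has rank $r-1$.

Let $z$ generate $H^1(\R\PP^r;\mathbb{Z}/2)$, and let $2^b$ be the largest
power of $2$ not exceeding $r$. Then $2^b\ge 2^a>m$. By Adams' theorem the
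total Stiefel--Whitney class of $\xi$ is $(1+z)^j$ for some $j$, and we may
take $0\le j<2^{b+1}$. If $j\ge 2^b$, then $\binom{j}{2^b}$ is odd and
$w_{2^b}(\xi)\neq0$, which is impossible in rank $m$. So $j<2^b\le r$. Then
$w_j(\xi)=z^j\neq0$, and therefore $j\le m$. Now
$$w(\xi')=(1+z)^{n+1-j}=(1+z)^r(1+z)^{m-j}.$$
Modulo $2$ the first factor is a monic polynomial of degree $r$ in $z$ which
involves only powers of $z^{2^a}$. The second factor has degree less than
$2^a$. Hence $w_r(\xi')=z^r\ne0$, although $\xi'$ has rank $r-1$. $\Box$

\section{Modifications and proofs.}

We use two kinds of maps. A triangular modification removes the singularities
in $\A^n$. A quadratic shear, which is an automorphism of $\A^n$, then removes
most of those on the hyperplane at infinity.

Choose for each $\D_\nu$ a defining form $\Omega_\nu$ whose coefficients have
no common factor, and let $q_\nu$ be its codimension. Put
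$$\Delta^{(\nu)}=\Omega_\nu(\partial_1,\dots,\partial_{q_\nu}),\qquad
\Delta=\prod_\nu\Delta^{(\nu)},\qquad S=\bigcup_\nu\Sing\D_\nu\subset\A^n .$$
For a general choice of linear coordinates $\Delta$ is not the zero
polynomial, and we make such a choice. Where $\Delta\neq0$, a distribution
$\D=\D_\nu$ of codimension $q$ is the kernel of the $1$-forms
\begin{equation}
\theta_i=dx_i+\sum_{l>q}r_{il}\,dx_l,\qquad i=1,\dots,q.
\label{eq:theta}
\end{equation}
The functions $r_{il}$ are regular there, being up to sign coefficients of
$\Omega_\nu$ divided by $\Delta^{(\nu)}$.

We want a map whose image avoids $S$ and whose critical values avoid the
hypersurface $\Delta=0$. The first lemma supplies the data for such a map.
Call a linear change of coordinates {\sc admissible} if it adds to each $x_i$
a combination of the $x_j$ with $j>i$. It does not change any of the
multivectors $\partial_1\wedge\dots\wedge\partial_q$, so it does not change
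the function $\Delta$.

\begin{lemma}
After an admissible change of coordinates there are constants
$c_2,\dots,c_n\in K$ and nonzero polynomials
$G_j\in K[x_1,\dots,x_{j-1}]$, $2\le j\le n$, with the following properties.

(a) $G_n$ vanishes on $S$.

(b) Suppose that some $G_j$ vanishes at a point $x$, and let $j$ be the least
such index. If $x_l=c_l$ for all $l\ge j$, then $\Delta(x)\ne0$.
\end{lemma}

{\sc Proof of Lemma 1.} We construct, by descending induction on $j$, a
nonzero polynomial $\Delta_j\in K[x_1,\dots,x_j]$ and a closed set
$S_j\subset\A^j$, defined over $K$, of codimension at least two. Start with
$\Delta_n=\Delta$ and $S_n=S$.

Suppose that $\Delta_j$ and $S_j$ are given and $j\ge2$. By adding general
multiples of $x_j$ to $x_1,\dots,x_{j-1}$, arrange that the leading
coefficient of $\Delta_j$, as a polynomial in $x_j$, is a nonzero constant.
This change is admissible. It does not affect the coordinates $x_l$ with
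$l\ge j$, and each $G_l$ with $l>j$ remains a polynomial in
$x_1,\dots,x_{l-1}$.

Since $\dim S_j\le j-2$, there is a nonzero $G_j\in K[x_1,\dots,x_{j-1}]$
which vanishes on the projection of $S_j$ to $\A^{j-1}$. For every point
$x'\in\A^{j-1}$ the polynomial $\Delta_j(x',\cdot)$ is nonzero. So for all but
finitely many $c_j\in K$ the polynomial
$$\Delta_{j-1}(x')=\Delta_j(x',c_j)$$
is nonzero and does not vanish identically on any component of $\{G_j=0\}$.
Fix such a $c_j$ and set
$$S_{j-1}=\{G_j=\Delta_{j-1}=0\}\subset\A^{j-1}.$$
This set has codimension at least two. In particular $S_1$ is empty.

Property (a) holds by construction. In the situation of (b), put
$x'=(x_1,\dots,x_{j-1})$. Then $\Delta(x)=\Delta_{j-1}(x')$. If this were zero,
$x'$ would lie in $S_{j-1}$. That is impossible for $j=2$. For $j>2$ it gives
$G_{j-1}(x)=0$, contrary to the choice of $j$. $\Box$

Let $P_j\in K[x_1,\dots,x_{j-1}]$, $2\le j\le n$, be nonzero polynomials. For
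Theorem 1 we will take $P_j=1$; another choice will serve for Theorem 3. Put
$$\gamma_j=\frac{G_j^2}{P_j},\qquad
g_j=(\gamma_2\gamma_3\cdots\gamma_j)^{2^j},$$
and define $x=\psi(y)$ recursively by
\begin{equation}
x_1=y_1,\qquad x_j=c_j+g_j(x_1,\dots,x_{j-1})\,y_j\quad(2\le j\le n).
\label{eq:psi}
\end{equation}
The map $\psi$ is birational, with inverse given by $y_1=x_1$ and
$y_j=(x_j-c_j)/g_j(x)$. Its Jacobian matrix is triangular, with diagonal
entries $1,g_2,\dots,g_n$.

\begin{lemma}
Let $y$ be a point such that no $P_j$ vanishes in the course of the recursion
(\ref{eq:psi}). Then every $\psi^*\D_\nu$ is regular at $y$.
\end{lemma}

{\sc Proof of Lemma 2.} Let $\D=\D_\nu$ have codimension $q$, and let
$x=\psi(y)$. Through $\psi$ we regard the $x_i$, $\gamma_i$ and $g_i$ as
elements of the local ring ${\cal O}$ of $\A^n$ at $y$.

If no $G_j$ vanishes at $x$, then $d\psi$ is invertible at $y$, and
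$x\notin S$ by Lemma 1(a). So $\psi^*\D$ is regular at $y$.

Otherwise let $j$ be the least index with $G_j(x)=0$. For $l\ge j$ we have
$g_l(x)=0$, so $x_l=c_l$. By Lemma 1(b), $\Delta(x)\ne0$. Hence the forms
$\psi^*\theta_i$ obtained from (\ref{eq:theta}) have coefficients in
${\cal O}$, and they define $\psi^*\D$ at the general point. There are two
cases.

{\it The case $j>q$.} For $l\ge j$ the function $x_l-c_l$ is divisible by
$\gamma_j^2$, so $dx_l=0$ at $y$. The differentials $dx_1,\dots,dx_{j-1}$ are
independent at $y$, because $g_2,\dots,g_{j-1}$ do not vanish there. Thus at
$y$ we have
$$\psi^*\theta_i=dx_i+\sum_{q<l<j}r_{il}\,dx_l ,\qquad i=1,\dots,q,$$
and these $q$ covectors are independent. So $\psi^*\D$ is regular at $y$.

{\it The case $j\le q$.} Put $\pi=\gamma_2\cdots\gamma_q$, which vanishes at
$y$. For $i\le q$ we have $dx_i=\sum_{l\le q}A_{il}\,dy_l$, where $A$ is a
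$q\times q$ matrix over ${\cal O}$. Its determinant $g_2\cdots g_q$ divides
$\pi^e$, where
$$e=2^2+\dots+2^q=2^{q+1}-4 .$$
So the entries of $\pi^eA^{-1}$ lie in ${\cal O}$. For $l>q$ the function
$x_l-c_l$ is divisible by $\pi^{2^{q+1}}=\pi^{e+4}$, so $dx_l$ is divisible by
$\pi^{e+3}$. It follows that
$$\sum_{i\le q}(A^{-1})_{hi}\,\psi^*\theta_i=dy_h+\pi^3\sigma_h,\qquad
h=1,\dots,q,$$
where the $1$-forms $\sigma_h$ have coefficients in ${\cal O}$. These $q$ forms
also define $\psi^*\D$ at the general point, and they are independent at $y$.
$\Box$

{\sc Proof of Theorem 1.} Take all $P_j=1$. Then $\psi$ is a polynomial map
and Lemma 2 applies at every point. $\Box$

We turn to the hyperplane at infinity $H=\PP^n\setminus\A^n$. Write $V$ for
the vector space underlying $\A^n$, and $[y]\in H$ for the direction of a
nonzero vector $y$. If $\Omega$ is a polynomial $q$-form, then
$\Omega(x)\in\Lambda^qV^*$ is its value at $x$ and $\Omega_e$ is the part whose
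coefficients are homogeneous of degree $e$. Contraction with $y$ is denoted by
$\iota_y$.

A distribution is regular at the general point of $H$. We call it
{\sc tangent at infinity} if it is contained in $TH$ there, and
{\sc transverse at infinity} otherwise.

\begin{lemma}
Let $\Omega$ be a defining form of $\D$ with coefficients of degree at most
$e$.

(a) If $\iota_y\Omega_e(y)\ne0$, then $\D$ is regular at $[y]$ and is tangent
at infinity.

(b) If $\Omega_e\ne0$ and $\iota_y\Omega_e(y)=0$ for all $y$, then $\D$ is
transverse at infinity.
\end{lemma}

{\sc Proof of Lemma 3.} Fix $y\neq0$ and a hyperplane $W\subset V$
complementary to $y$. Near $[y]$ use the coordinates $(u,w)$ given by
$x=(y+w)/u$, $w\in W$, so that $H=\{u=0\}$. Since
$dx=dw/u-(y+w)\,du/u^2$, we get
$$u^{e+q+1}\Omega=-du\wedge\big(\iota_{y+w}\Omega_e(y+w)\big)\big|_W
+u\big(\Omega_e(y+w)|_W+du\wedge\sigma\big)+u^2\tau ,$$
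where $\sigma$ and $\tau$ are polynomial forms in $(u,w)$. Note that a nonzero
form annihilated by $\iota_{y+w}$ has nonzero restriction to $W$.

In case (a) the right side is therefore nonzero at $(u,w)=(0,0)$, and along
$H$ it is divisible by $du$. So $\D$ is regular at $[y]$ and is contained in
$\ker du$ at the nearby points of $H$. In case (b) the first term vanishes
identically. Then $u^{e+q}\Omega$ is regular and its pullback to $H$ is
$\Omega_e(y+w)|_W$, which is nonzero for general $w$. So $\D$ is not contained
in $TH$ at the general point. $\Box$

Now let $a\in V$ be a nonzero vector and let $Q\neq0$ be a quadratic form on
$V$ which is pulled back from $V/\langle a\rangle$. The {\sc shear}
$$\phi(y)=y+Q(y)\,a$$
is an automorphism of $\A^n$, with inverse $y\mapsto y-Q(y)a$. Given a defining
form $\Omega$ of $\D$ of degree exactly $d$, put
$$\omega=\Omega_d(a)\in\Lambda^qV^*,\qquad
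\eta=\iota_a\omega\in\Lambda^{q-1}(V/\langle a\rangle)^* .$$
For general $a$ we have $\omega\ne0$. By Lemma 3, if $\D$ is tangent at
infinity then $\eta\neq0$ for general $a$, and if $\D$ is transverse at
infinity then $\eta=0$ for all $a$.

\begin{lemma}
Let $y$ be a vector with $Q(y)\neq0$. Suppose that either

(a) $dQ_y\wedge\eta\neq0$, or

(b) $\D$ is transverse at infinity and $\iota_y\omega\ne0$.

\noindent Then $\phi^*\D$ is regular at $[y]$ and is tangent at infinity.
\end{lemma}

{\sc Proof of Lemma 4.} We treat $y$ as a variable and write $x=y+Qa$, where
$Q=Q(y)$. The form $\Omega'=\phi^*\Omega$ defines $\phi^*\D$, and
\begin{equation}
\Omega'(y)=\Omega(x)+dQ\wedge\iota_a\Omega(x).
\label{eq:shear}
\end{equation}
As a polynomial in $y$, the term $\Omega(x)$ has degree at most $2d$, and its
part of degree $2d$ is $Q^d\omega$. Recall also that $\iota_ydQ=2Q$.

(a) By (\ref{eq:shear}), $\Omega'$ has degree at most $2d+1$, and
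$\Omega'_{2d+1}=Q^d\,dQ\wedge\eta$. Hence
$$dQ\wedge\iota_y\Omega'_{2d+1}(y)=2Q^{d+1}\,dQ\wedge\eta .$$
This is nonzero at the given vector, and Lemma 3(a) applies.

(b) Here $\iota_x\Omega_d(x)=0$ identically, by Lemma 3(a). In particular
$d\ge1$. Substituting $x=y+Qa$ gives
$$Q\,\iota_a\Omega_d(x)=-\iota_y\Omega_d(x).$$
So $\iota_a\Omega_d(x)$ has degree at most $2d-1$ in $y$, and its part of that
degree is $-Q^{d-1}\iota_y\omega$. The parts of $\Omega$ of degree less than
$d$ contribute to (\ref{eq:shear}) only in degrees at most $2d-1$. Therefore
$\Omega'$ has degree at most $2d$, and
$$\Omega'_{2d}(y)=Q^d\omega-Q^{d-1}dQ\wedge\iota_y\omega,\qquad
\iota_y\Omega'_{2d}(y)=-Q^d\,\iota_y\omega .$$
Again Lemma 3(a) applies. $\Box$

We will use two facts of linear algebra about a nonzero $p$-form $\alpha$ on a
vector space $U$. The covectors $\ell$ with $\ell\wedge\alpha=0$ form a space
of dimension at most $p$. The vectors $y$ with $\iota_y\alpha=0$ form a space
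of dimension at most $\dim U-p$.

{\sc Proof of Theorem 2.} By Theorem 1 we may assume that all the $\D_\nu$ are
regular on $\A^n$. Shears preserve this property.

Choose $a\in K^n$ so that $\omega_\nu\neq0$ for every $\nu$, and
$\eta_\nu\ne0$ whenever $\D_\nu$ is tangent at infinity. Each such $\eta_\nu$
has degree at most $n-2$ on the $(n-1)$-dimensional space
$V/\langle a\rangle$. So there is a nonzero linear form $\ell$, defined over
$K$, with $\ell(a)=0$ and $\ell\wedge\eta_\nu\ne0$ for all these $\nu$. Apply
the shear with $Q=\ell^2$, for which $dQ_y=2\ell(y)\ell$.

If $\D_\nu$ is tangent at infinity, Lemma 4(a) shows that $\phi^*\D_\nu$ is
tangent at infinity and is regular at all points of $H$ outside
$\Lambda=H\cap\{\ell=0\}$. If $\D_\nu$ is transverse at infinity, Lemma 4(b)
with a general $y$ shows that $\phi^*\D_\nu$ is tangent at infinity. Thus after
one shear all the distributions are tangent at infinity. After a second shear,
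chosen in the same way, all their singular points lie in one linear subspace
$\Lambda$ of codimension two.

For a complex foliation of codimension one, Proposition 1 says that the
singular locus of every model has dimension $n-2$. A closed subset of $\Lambda$
of that dimension is $\Lambda$. $\Box$

Over $\R$ we may take $Q$ positive definite on $V/\langle a\rangle$. The two
cases of Lemma 4 then lead to the two numbers $q-1$ and $k-1$ in Theorem 3. To
use the second case we need a model which is transverse at infinity.

\begin{lemma}
Every real distribution is equivalent, by a real birational map, to one which
is regular at all points of $\R^n$ and is transverse at infinity.
\end{lemma}

{\sc Proof of Lemma 5.} Take a real regular point of $\D$ and a real hyperplane
through it which does not contain the plane of $\D$ at that point. Make it the
hyperplane at infinity. Then $\D$ is transverse at infinity. Apply Lemma 1, and
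define $\psi$ by (\ref{eq:psi}) with
$$P_j=(1+x_1^2+\dots+x_{j-1}^2)^{\deg G_j}.$$
These polynomials have no real zeros. By Lemma 2, $\psi^*\D$ is regular on
$\R^n$.

It remains to see that $\psi^*\D$ is transverse at infinity. The degree of a
rational function is the degree of its numerator minus that of its denominator.
This is its order of pole along $H$. Its leading form is the quotient of the
leading forms of numerator and denominator. Each $g_j$ has degree zero in $x$.

We claim that $x_1,\dots,x_j$ have degree one as functions of $y$, and that
their leading forms are algebraically independent elements of
$\R(y_1,\dots,y_j)$. The claim for $j$ implies that every nonzero rational
function of $x_1,\dots,x_j$ has the same degree in $y$ as in $x$, since no
cancellation can occur in its leading form. The claim is clear for $j=1$. If it
holds for $j-1$, then $g_j$ has degree zero in $y$, with a nonzero leading form
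$\bar g_j\in\R(y_1,\dots,y_{j-1})$. So $x_j$ has degree one, and its leading
form $\bar g_jy_j$ is transcendental over $\R(y_1,\dots,y_{j-1})$. This proves
the claim.

Thus the field isomorphism $\psi^*$ preserves degrees, and so it identifies the
local rings of the two hyperplanes at infinity. Consequently $\psi$ is a local
isomorphism at the general point of $H$ and carries $H$ to $H$ there.
Transversality at infinity is therefore preserved. $\Box$

{\sc Proof of Theorem 3.} Suppose first that $m=q$. As in the proof of
Theorem 2, we may assume that $\D$ is regular on $\A^n$ and tangent at
infinity. Choose a real $a$ with $\eta\neq0$, and let $Q$ be positive definite
on $V/\langle a\rangle$. The real vectors $y$ with $dQ_y\wedge\eta=0$ form a
linear space $E$ containing $a$. The map $y\mapsto dQ_y$ identifies
$V/\langle a\rangle$ with its dual, and $\eta$ has degree $q-1$, so
$\dim E\le q$. If $y\notin E$ is real, then $Q(y)\ne0$, and $\phi^*\D$ is
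regular at $[y]$ by Lemma 4(a). Hence the real singular points of $\phi^*\D$
lie in $\PP(E)$, which has dimension at most $q-1$.

Suppose next that $m=k$. By Lemma 5 we may assume that $\D$ is regular on
$\R^n$ and transverse at infinity. Choose a real $a$ with $\omega\neq0$, and
take $Q$ as before. The real vectors $y$ with $\iota_y\omega=0$ form a space
$E$ of dimension at most $n-q=k$. It contains $a$, because $\eta=0$. The shear
is a real automorphism, so $\phi^*\D$ is regular on $\R^n$. By Lemma 4(b) its
real singular points lie in $\PP(E)$, which has dimension at most $k-1$.

This proves the first assertion. In case (a) we have $m=1$, and every model has
a real singular point by Haefliger's theorem. In case (b) every model has a
real singular locus of dimension at least $m-1$, by Proposition 2. In both
cases the real singular locus of our model is an algebraic subset of
$\R\PP^{m-1}$ of dimension $m-1$, so it is the whole subspace. $\Box$

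\section{Open problems.}

{\sc Problem 1.} Is every foliation of rank $k$ on $\PP^n_{\C}$ birationally
equivalent to one whose singular locus has dimension $k-1$?

By Proposition 1 this is the least possible value, and Theorem 2 attains it for
$k=n-1$. The first case left open is that of foliations by curves in $\PP^3$.
One may ask there for a model with a single singular point, as in the plane.

{\sc Problem 2.} Which rational plane fields on $\C^3$ are birationally
equivalent to a contact structure defined on all of $\C^3$?

Theorem 1 removes the points where the plane field is undefined, but the points
where its Lie brackets degenerate can persist. Take $\alpha=dx_3+f\,dx_2$ with
$\partial f/\partial x_1=1+x_1^4+x_2^4+x_3^4$. Then $\alpha\wedge d\alpha$
vanishes along a surface birational to a K3 surface. A surface contracted by a
birational self-map of $\PP^3$ is birationally ruled \cite{Ab}, and so is the
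plane at infinity. Hence this surface appears in the affine part of every
model, and the contact condition fails along it.

\end{document}
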